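\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bigabs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title[Strong approximation of divergence-free unit vector fields]
{Strong approximation of divergence-free Sobolev vector fields of unit length}
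\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m \ge 3$, $0 < s \le 1$ and $\frac{2m}{m+2s} \le p < \infty$. We prove that every divergence-free unit vector field of class $W^{s,p}$ on the $m$ dimensional torus is a strong limit of smooth divergence-free unit vector fields if and only if $sp < m-1$ or $sp \ge m$. In the remaining range, fields with finitely many singular points are dense. We also obtain the density of smooth sphere-valued maps under other underdetermined linear differential constraints. The proof combines a convolution, a singular projection from a generic center and a convex integration scheme. This scheme produces smooth solutions, at a cost which is controlled pointwise by the local oscillation of the map.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the approximation of Sobolev maps that satisfy both a pointwise constraint and a differential constraint. Let $\T^m = \R^m/2\pi\Z^m$ with $m \ge 2$, and let $0 < s \le 1$ and $1 \le p < \infty$. We equip $W^{s,p}(\T^m;\R^\nu)$ with the norm $\norm{u}_{L^p} + [u]_{W^{s,p}}$, where $[u]_{W^{1,p}} = \norm{Du}_{L^p}$ and, for $s < 1$,
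\[
[u]_{W^{s,p}}^p = \iint \frac{\abs{u(x)-u(x')}^p}{\abs{x-x'}^{m+sp}} \dif x \dif x'.
\]
The class $W^{s,p}_{\Div}(\T^m;\Sp^{m-1})$ consists of the vector fields $u \in W^{s,p}(\T^m;\R^m)$ such that
\[
\Div u = 0 \quad\text{and}\quad \abs{u} = 1 .
\]
Such fields describe magnetizations without magnetic charges, and Alfv\'en waves of constant magnetic strength. Is the class $C^\infty_{\Div}(\T^m;\Sp^{m-1})$ of smooth solutions of this system dense in $W^{s,p}_{\Div}(\T^m;\Sp^{m-1})$?

Each constraint is well understood on its own. The first one is preserved by convolution. For the second one, smooth maps are dense in $W^{s,p}(\T^m;\Sp^{m-1})$ exactly when $sp \notin [m-1,m)$. This is an instance of the theory of Bethuel~\cite{Be}, Hang and Lin~\cite{HaL}, Brezis and Mironescu~\cite{BM} and Detaille~\cite{D}, whose constructions do not preserve the divergence.

In dimension two the combination of the constraints is rigid. A smooth solution is constant along the lines orthogonal to it. These lines cannot cross, so every smooth solution on $\T^2$ is constant, whereas for $sp < 1$ there are solutions in $W^{s,p}$ with jumps. On planar domains, Ignat~\cite{I} has proved that solutions in $W^{1/p,p}$ with $p \le 2$ are locally Lipschitz away from isolated vortices, and has deduced approximation results. The regularity theorem was extended to $p \le 3$ by De~Lellis and Ignat~\cite{DI}.

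We show that in higher dimensions the divergence constraint creates no new obstruction. We assume throughout that
\begin{equation}\label{eqExponent}
p \ge \frac{2m}{m+2s},
\end{equation}
which means that $W^{s,p}$ imbeds into $L^2$. This holds for every $p \ge 2$.

\begin{theorem}\label{thmDiv}
Let $m \ge 3$ and assume \eqref{eqExponent}. Then $C^\infty_{\Div}(\T^m;\Sp^{m-1})$ is strongly dense in $W^{s,p}_{\Div}(\T^m;\Sp^{m-1})$ if and only if $sp < m-1$ or $sp \ge m$.
\end{theorem}

On $\T^3$, for instance, density holds in $H^s$ for every $s < 1$ and fails in $H^1$.

The earlier work that we know for $m \ge 3$ is about existence. Whether large smooth solutions with a three dimensional structure exist at all has been debated in plasma physics \cite{SM,TV}, and explicit examples have recently been given by Mallet~\cite{M}. The closest result to ours is due to Sz\'ekelyhidi and Ziener~\cite{SZ}, who construct solutions with isolated singularities in dimension three by finitely many corrugations followed by a Nash--Moser iteration. We are not aware of a previous density theorem. Here the limit is prescribed and may be discontinuous on a dense set, and the estimates cannot afford any loss of regularity.

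Most of the argument applies to other constraints. Let $\A$ be a homogeneous linear differential operator with constant coefficients acting on maps into $\R^\nu$, and let $\Xi$ be the set of $\xi \in \R^m \setminus \{0\}$ where its symbol $\A(\xi)$ has maximal rank. We assume that
\begin{equation}\label{eqH}
\text{the spaces $\ker \A(\xi)$, $\xi \in \Xi$, have dimension at least $2$ and span $\R^\nu$.}
\end{equation}
A map $u$ is \emph{$\A$-free} if $\A u = 0$ in the sense of distributions, and a subscript $\A$ denotes the $\A$-free maps in a given class. Let $\mathcal{R}_\A(\T^m;\Sp^{\nu-1})$ be the class of $\A$-free maps $u : \T^m \to \Sp^{\nu-1}$ which are smooth outside a finite set $Z$, and such that $\dist(\cdot,Z)^j\abs{D^ju}$ is bounded for every $j$.

\begin{theorem}\label{thmA}
Assume \eqref{eqExponent} and \eqref{eqH}.
\begin{enumerate}[$(i)$]
\item If $sp \ge m$ or $\nu > m$, then $C^\infty_\A(\T^m;\Sp^{\nu-1})$ is strongly dense in $W^{s,p}_\A(\T^m;\Sp^{\nu-1})$.
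\item If $sp < m = \nu$, then $\mathcal{R}_\A(\T^m;\Sp^{\nu-1})$ is strongly dense in $W^{s,p}_\A(\T^m;\Sp^{\nu-1})$.
\item If $m-1 \le sp < m = \nu$, then $C^\infty_\A(\T^m;\Sp^{\nu-1})$ is not dense.
\end{enumerate}
\end{theorem}

For the divergence we have $\ker\A(\xi) = \xi^\perp$, so that \eqref{eqH} holds exactly when $m \ge 3$. Condition \eqref{eqH} holds with $\nu > m$ for closed $k$-forms with $2 \le k \le m-2$, and for divergence-free symmetric matrices when $m \ge 3$. It also holds with $\nu > m$ for gradients of maps $f$ into $\R^n$ with $n \ge 2$, in which case the constraint is the vectorial eikonal equation $\abs{Df} = 1$. Assumption \eqref{eqExponent} is only used in the proof of Proposition~\ref{propSub}. We do not know whether it can be removed, and we do not treat the case $s > 1$.

The proof starts with a convolution, which yields an $\A$-free map $v$ with values in the open unit ball. To choose the direction in which $v$ is brought back to the sphere, we use a singular projection and average over its center. This device goes back to Hardt and Lin~\cite{HL}. It was applied to mollified fractional Sobolev maps by Bourgain, Brezis and Mironescu~\cite{BBM} and by Bousquet, Ponce and Van~Schaftingen~\cite{BPV}. The projected map is not $\A$-free, and it only serves to guide a sequence of corrugations of the type introduced by Nash~\cite{N} and Kuiper~\cite{Ku}. Their errors are cancelled to high order, in the spirit of K\"all\'en~\cite{Ka}, and we let this order tend to infinity to get a smooth limit.

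\section{Strong density for \boldmath$sp \ge m$ or $\nu \ge m$}

Theorem~\ref{thmA} rests on two facts: (1) a smooth $\A$-free map into the open ball can be corrected into a sphere-valued one at an explicit cost, and (2) every map in $W^{s,p}_\A(\T^m;\Sp^{\nu-1})$ is close to a map for which this cost is small.

In what follows, $U \subset \T^m$ is the complement of a finite, possibly empty, set. A bounded map on $U$ is called $\A$-free if it is $\A$-free on the whole of $\T^m$. A \emph{scale} on $U$ is a $1$-Lipschitz function $\rho : U \to (0,1]$ such that $\rho \le \dist(\cdot,\T^m \setminus U)$. A smooth map $f$ on $U$ is \emph{tame} if $\rho^j\abs{D^jf}$ is bounded for every $j \ge 0$.

To a smooth map $v$ with $\abs{v} < 1$ we associate its \emph{defect}
\[
a = (1-\abs{v}^2)^{1/2}.
\]
Given $L \ge 1$, a scale $\rho$ is an \emph{$L$-scale for $v$} if
\begin{equation}\label{eqScale}
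\abs{D^jv} \le La\rho^{-j} \quad\text{and}\quad \abs{D^j(a^2)} \le a^2\rho^{-j} \quad\text{for } j \in \{1,\dots,N_0\}.
\end{equation}
The integer $N_0$ depends only on $m$ and is fixed in Section~\ref{secCorrection}. These inequalities remain true if $\rho$ is decreased.

\begin{proposition}\label{propCorrection}
Assume \eqref{eqH}. There exist $L_0 \ge 1$, $C > 0$ and, for each $L \ge L_0$, a constant $\Lambda_L$ with the following property. Let $v \in C^\infty_\A(\T^m;\R^\nu)$ satisfy $\abs{v} < 1$, let $\rho$ be an $L$-scale for $v$ on $U$, and let $y \in C^1(U;\R^\nu)$ be such that
\begin{equation}\label{eqGuide}
\abs{y-v} \le \tfrac{1}{20}, \qquad \abs{y} \ge 10^{-5}, \qquad \abs{Dy} \le 3L/\rho .
\end{equation}
Then there is a tame $\A$-free map $\bar u : U \to \Sp^{\nu-1}$, homotopic to $y/\abs{y}$, such that
\[
\abs{\bar u-v} + \rho\abs{D(\bar u-v)} \le C\bigl(L^{1/2}a + \Lambda_La^2\bigr).
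\]
\end{proposition}

It is essential that $C$ does not depend on $L$. The pointwise bound is converted into a Sobolev estimate by a weighted interpolation inequality:

\begin{lemma}\label{lemNorm}
If $\rho$ is a scale on $U$ and $f \in C^1(U;\R^\nu)$ is bounded, then
\[
\norm{f}_{W^{s,p}}^p \le C\int_{U} \bigl(\abs{f} + \rho\abs{Df}\bigr)^p\rho^{-sp},
\]
where $C$ depends on $m$, $s$ and $p$.
\end{lemma}

\begin{proof}
The bound on the $L^p$ norm is clear. So is the case $s = 1$, since finite sets are removable. Let $s < 1$. If $\abs{x-x'} \ge \rho(x)/2$, then also $\abs{x-x'} \ge \rho(x')/3$, so these pairs contribute at most $C\int\abs{f}^p\rho^{-sp}$ to the seminorm. If $x' = x+h$ with $\abs{h} < \rho(x)/2$, then $\abs{h} < \rho(x+\theta h)$ for $0 \le \theta \le 1$, and
\[
\abs{f(x')-f(x)}^p \le \abs{h}^p\int_0^1\abs{Df(x+\theta h)}^p\dif\theta .
\]
By Fubini's theorem these pairs contribute at most $C\int\abs{Df}^p\rho^{p-sp}$.
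\end{proof}

The map given by Proposition~\ref{propCorrection} therefore satisfies
\begin{equation}\label{eqCost}
\norm{\bar u-v}_{W^{s,p}}^p \le C\E_L(v,\rho),
\quad\text{where}\quad
\E_L(v,\rho) = \int_{\T^m}\bigl(L^{1/2}a + \Lambda_La^2\bigr)^p\rho^{-sp}.
\end{equation}
We set $\iota = 1/200$. Fact (2) takes the following form:

\begin{proposition}\label{propSub}
Assume \eqref{eqExponent}. Let $u \in W^{s,p}_\A(\T^m;\Sp^{\nu-1})$, let $P$ be the orthogonal projection onto a subspace $V \subset \R^\nu$, and let $\epsilon > 0$. There exist $L \ge L_0$ and $v \in C^\infty_\A(\T^m;\R^\nu)$, with $\abs{v} < 1$ and $\norm{v-u}_{W^{s,p}} \le \epsilon$, such that:
\begin{enumerate}[$(i)$]
\item if $sp \ge m$, then $\abs{v} \ge 1/2$ and $v$ has an $L$-scale $\rho$ on $\T^m$ with $\E_L(v,\rho) \le \epsilon$;
\item if $sp < \dim V$, then there exist a regular value $\zeta \in V$ of $Pv$ with $\abs{\zeta} \le \iota$, a $1$-Lipschitz function $\rho : \T^m \to [0,1]$ having the same zeros as $z = Pv-\zeta$, and a constant $C' > 0$, such that \eqref{eqScale} holds where $\rho > 0$ and
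\[
\rho\abs{Dv} \le \abs{z} \le C'\rho, \qquad \E_L(v,\rho) \le \epsilon .
\]
\end{enumerate}
\end{proposition}

We first deduce Theorem~\ref{thmA} from these two propositions.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Given $u$ and $\epsilon$, we apply Proposition~\ref{propSub} with $V = \R^\nu$. If $sp \ge m$, we take $U = \T^m$ and $y = v$. If $sp < m \le \nu$, we take
\[
U = \{z \ne 0\} \quad\text{and}\quad y = z + \iota\frac{z}{\abs{z}} .
\]
Since $\zeta$ is a regular value, the set $Z = \T^m \setminus U$ is empty when $\nu > m$. When $\nu = m$ it is finite, and $\rho$ is bounded below by a multiple of $\dist(\cdot,Z)$ near $Z$. We have $\abs{y-v} \le 2\iota$, $\abs{y} \ge \iota$ and $\abs{Dy} \le (L+1)/\rho$. In both cases Proposition~\ref{propCorrection} applies, and \eqref{eqCost} gives $\norm{\bar u-u}_{W^{s,p}} \le \epsilon + C\epsilon^{1/p}$. This proves $(i)$ and $(ii)$.

To prove $(iii)$, let $g(x) = (\sin x_1,\dots,\sin x_m)$ and let $Z$ be its zero set. We apply Proposition~\ref{propCorrection} with $v = 0$, $y = g/(20\abs{g})$ and $\rho$ a small multiple of $\dist(\cdot,Z)$. As $sp < m$, estimate \eqref{eqCost} shows that $\bar u \in W^{s,p}_\A(\T^m;\Sp^{m-1})$. Moreover, $\bar u$ has degree one on small spheres $\partial B_r$ centered at $0$.

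Suppose that smooth maps $u_k : \T^m \to \Sp^{m-1}$ converge to $\bar u$ in $W^{s,p}$. By slicing, a subsequence converges in $W^{s,p}(\partial B_r)$ for almost every small $r$. Since $sp \ge m-1$, it then converges in $\mathrm{BMO} \cap L^1(\partial B_r)$. The degree of continuous maps is stable under this convergence \cite{BN}. This is a contradiction, because $u_k$ has degree zero on $\partial B_r$.
\end{proof}

We now prepare the proof of Proposition~\ref{propSub}. We use the kernel $\varphi(x) = c\exp(-\sqrt{1+\abs{x}^2})$ with integral $1$ on $\R^m$, which has the advantage that $\abs{D^j\varphi} \le C_j\varphi$. We view $u$ as a periodic map on $\R^m$. For $0 < t < 1$ we set $\varphi_t = t^{-m}\varphi(\cdot/t)$ and
\[
v_t = (1-t^2)^{1/2}\,\varphi_t * u .
\]
These maps are smooth and $\A$-free, and they converge to $u$ in $W^{s,p}$ as $t \to 0$. Since $\abs{u} = 1$, the defect $a_t$ of $v_t$ is given by
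\begin{equation}\label{eqVariance}
\begin{gathered}
a_t^2 = t^2 + (1-t^2)q_t,\\
q_t(x) = \frac12\iint\varphi_t(x-x')\varphi_t(x-x'')\abs{u(x')-u(x'')}^2\dif x'\dif x''.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemConvolution}
There exists $c_1 \in (0,1]$ such that the constant $c_1t$ is a $1$-scale for $v_t$. Moreover, as $t \to 0$,
\begin{enumerate}[$(i)$]
\item if $s < 1$, then $t^{-s}a_t \to 0$ in $L^p$;
\item if $s = 1$, then $a_t/t$ is dominated by a family which converges in $L^p$;
\item for every $\theta > 0$, $t^{-sp}\int_{\T^m}a_t^{p+\theta} \to 0$;
\item if $sp \ge m$, then $a_t \to 0$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eqVariance} gives $\abs{D^jq_t} \le C_jt^{-j}q_t$. For $j \ge 1$ we have $\int D^j\varphi = 0$, and thus
\[
\abs{D^j(\varphi_t * u)(x)} \le \frac{C_j}{t^j}\int\varphi_t(x-x')\abs{u(x')-\varphi_t * u(x)}\dif x' \le \frac{C_j}{t^j}\,q_t(x)^{1/2}.
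\]
The first assertion follows.

Let $\osc(x,r)^2$ be the mean of $\abs{u(x')-u(x'')}^2$ over $B_r(x) \times B_r(x)$. We split the integral in \eqref{eqVariance} according to the smallest integer $k$ such that $x', x'' \in B_{kt}(x)$, and obtain
\[
q_t(x)^{1/2} \le C\sum_{k \ge 1}e^{-k/4}\osc(x,kt).
\]
By \eqref{eqExponent} and the Sobolev--Poincar\'e inequality,
\[
\osc(x,r)^p \le Cr^{sp-m}[u]_{W^{s,p}(B_r(x))}^p .
\]
If $sp \ge m$, the right-hand side tends to $0$ uniformly as $r \to 0$. Since $\osc \le 2$, this gives $(iv)$. If $s < 1$, then
\[
\int_{\T^m}\osc(x,r)^p\dif x \le Cr^{sp}\int_{\abs{h} < 2r}\frac{\norm{u(\cdot+h)-u}_{L^p}^p}{\abs{h}^{m+sp}}\dif h .
\]
The last integral is bounded in $r$ and tends to $0$ with $r$, which gives $(i)$. If $s = 1$, then
\[
\frac{a_t(x)}{t} \le 1 + C\sum_{k \ge 1}ke^{-k/4}\Bigl(\frac{1}{\abs{B_{kt}}}\int_{B_{kt}(x)}\abs{Du}^p\Bigr)^{1/p},
\]
which gives $(ii)$. Finally, $(iii)$ follows from $(i)$ and $(ii)$, because $a_t \le 1$ and $a_t \to 0$ in measure.
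\end{proof}

When $s = 1$, the scale $c_1t$ only yields a bounded cost. The role of the parameter $L$ is to allow a larger scale wherever $u$ is nearly affine.

\begin{lemma}\label{lemScale}
Let $L \ge L_0$. For $t < 1/L$, the map $v_t$ has an $L$-scale $\rho_t$ on $\T^m$ such that $c_1t \le \rho_t \le c_1Lt$ and
\[
\limsup_{t \to 0}\E_L(v_t,\rho_t) \le CL^{-p/2},
\]
where $C$ depends on $u$ but not on $L$.
\end{lemma}

\begin{proof}
If $s < 1$, we take $\rho_t = c_1t$ and use Lemma~\ref{lemConvolution}~$(i)$. Assume that $s = 1$. Let $G_t$ be the set of points where $v_t$ satisfies \eqref{eqScale} with $\rho = c_1Lt$. Then
\[
\rho_t = \min\bigl\{c_1Lt,\ c_1t + \dist(\cdot,\T^m \setminus G_t)\bigr\}
\]
is an $L$-scale for $v_t$.

By \eqref{eqExponent}, the map $u$ is differentiable in the $L^2$ sense at almost every $x$ \cite[Section~6.1]{EG}. This means that the maps $f_t(h) = (u(x+th)-u(x))/t$ converge in $L^2_{\mathrm{loc}}$ to a linear map. As $u$ is bounded, we also have $\int_{B_k}\abs{f_t}^2 \le C_xk^{m+2}$ for all $t$ and $k$, so the convergence holds in $L^2(\varphi\dif h)$. Now
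\begin{align*}
\varphi_t * u(x+th) &= u(x) + t\,\varphi * f_t(h),\\
q_t(x+th) &= t^2\bigl(\varphi * \abs{f_t}^2 - \abs{\varphi * f_t}^2\bigr)(h).
\end{align*}
Locally uniformly and with all their derivatives, $\varphi * f_t$ converges to a linear map and the last bracket converges to a constant. Hence, on $B_{Lt}(x)$,
\[
D^jv_t = o(t^{1-j}) \text{ for } j \ge 2, \qquad D^j(a_t^2) = o(t^{2-j}) \text{ for } j \ge 1.
\]
Since $a_t \ge t$ and $\abs{Dv_t} \le a_t/(c_1t)$, we get $B_{Lt}(x) \subset G_t$ for small $t$, and then $\rho_t(x) = c_1Lt$.

The measure of $\{\rho_t < c_1Lt\}$ thus tends to $0$. By Lemma~\ref{lemConvolution}~$(ii)$,
\[
\limsup_{t \to 0}\int_{\T^m}\Bigl(\frac{L^{1/2}a_t}{\rho_t}\Bigr)^p \le \frac{1}{c_1^pL^{p/2}}\limsup_{t \to 0}\int_{\T^m}\Bigl(\frac{a_t}{t}\Bigr)^p .
\]
The term containing $\Lambda_La_t^2$ tends to $0$ by Lemma~\ref{lemConvolution}~$(iii)$.
\end{proof}

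\begin{proof}[Proof of Proposition~\ref{propSub}]
We fix $L$ so that the bound in Lemma~\ref{lemScale} is less than $\epsilon$, and we take $v = v_t$ with $t$ small. Assertion $(i)$ holds with $\rho = \rho_t$, by Lemma~\ref{lemConvolution}~$(iv)$.

Let $k = \dim V > sp$. For $\zeta \in V$ with $\abs{\zeta} \le \iota$, we set $z = Pv_t-\zeta$ and
\[
\rho_{t,\zeta}(x) = \min\Bigl\{\rho_t(x),\ \inf_{x'}\Bigl(c_1t\frac{\abs{z(x')}}{a_t(x')} + \abs{x-x'}\Bigr)\Bigr\}.
\]
This function is $1$-Lipschitz and vanishes where $z$ does. Since $\abs{Dv_t} \le a_t/(c_1t)$, we have $\rho_{t,\zeta}\abs{Dv_t} \le \abs{z}$. The function $c_1t\abs{z}$ is $1$-Lipschitz, $a_t \le 1$ and $\abs{z} \le 2$, whence
\[
\rho_{t,\zeta} \ge c_1t\abs{z}/2 .
\]

If $\rho_{t,\zeta}(x) < \rho_t(x)$, there is $x'$ with $\abs{x-x'} \le c_1Lt$ and $\abs{z(x')} \le La_t(x')$. As $c_1t$ is a $1$-scale, $a_t$ varies by a factor at most $e^L$ between $x$ and $x'$. It follows that $\abs{z(x)} \le C_La_t(x)$. By Fubini's theorem,
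\begin{align*}
\int_{\abs{\zeta} \le \iota}\bigl(\E_L(v_t,\rho_{t,\zeta})-\E_L(v_t,\rho_t)\bigr)\dif\zeta
&\le \frac{C_L'}{t^{sp}}\int_{\T^m}a_t^p\int_{\{z \in V : \abs{z} \le C_La_t\}}\frac{\dif z}{\abs{z}^{sp}}\\
&\le \frac{C_L''}{t^{sp}}\int_{\T^m}a_t^{p+k-sp}.
\end{align*}
This tends to $0$ by Lemma~\ref{lemConvolution}~$(iii)$. By Sard's theorem, almost every $\zeta$ is a regular value of $Pv_t$. For $t$ small, we can thus choose a regular value $\zeta$ such that $\rho = \rho_{t,\zeta}$ satisfies $\E_L(v_t,\rho) \le \epsilon$.
\end{proof}

\section{Strong density for \boldmath$sp < m-1$}

In view of Theorem~\ref{thmA}, only the case $sp < m-1$ of Theorem~\ref{thmDiv} is left. We need a map $y$ satisfying \eqref{eqGuide} on the whole torus, although $v$ may have zeros of nonzero degree. We project onto the equator of the sphere, so that the singular set becomes a curve. We then make $v$ vanish near this curve by a divergence-free version of the opening technique of Brezis and Li~\cite{BL}. Where $v$ vanishes, the direction of $y$ can be chosen freely.

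\begin{proof}[Proof of Theorem~\ref{thmDiv} when $sp < m-1$]
Let $e \in \Sp^{m-1}$. Given $u$ and $\epsilon$, we take $L$, $v$, $\zeta$, $z$ and $\rho$ from Proposition~\ref{propSub}~$(ii)$ with $V = e^\perp$. If $z$ has no zero, we conclude by applying Proposition~\ref{propCorrection} with $y = v-\zeta+\iota z/\abs{z}$.

Otherwise, $\Gamma = \{z = 0\}$ is a compact submanifold of dimension $1$. Let $d = \dist(\cdot,\Gamma)$ and let $\pi$ be the nearest point projection onto $\Gamma$. Both $\abs{z}$ and $\rho$ are comparable to $d$, and $\rho \le d$. In the construction below, constants may depend on all these data, but not on the small parameter $\delta > 0$.

Take $\vartheta > 0$ such that $(1+\vartheta)^{m-1} \le 2$ and $(1+\vartheta)^{m-1}\max\abs{v} < 1$. For $R$ large there is a smooth function $\lambda : [0,\infty) \to [0,1]$ with $\lambda = 0$ on $[0,2]$, $\lambda = 1$ on $[R-1,\infty)$ and $0 \le r\lambda'(r) \le \vartheta$. We define
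\[
\Phi(x) = \pi(x) + \lambda\bigl(d(x)/\delta\bigr)\bigl(x-\pi(x)\bigr) \quad\text{in } T_\delta = \{d \le R\delta\},
\]
and $\Phi(x) = x$ elsewhere. By Piola's identity, the smooth field
\[
v^\delta = \adj(D\Phi)\,(v \circ \Phi)
\]
satisfies $\Div v^\delta = (\det D\Phi)(\Div v) \circ \Phi = 0$. It equals $v$ outside $T_\delta$, and $\abs{D^jv^\delta} \le C_j\delta^{-j}$. By Lemma~\ref{lemNorm} with the constant scale $\delta$,
\begin{equation}\label{eqTube}
\norm{v^\delta-v}_{W^{s,p}}^p \le C\delta^{m-1-sp}.
\end{equation}

Let $P_\Gamma$ be the orthogonal projection onto the tangent line to $\Gamma$ at $\pi(x)$. In $T_\delta$ we have $D\Phi = H + O(\delta)$, where
\[
H = P_\Gamma + \lambda(d/\delta)(I-P_\Gamma) + (d/\delta)\lambda'(d/\delta)\,\nabla d \otimes \nabla d .
\]
We set $H = I$ outside $T_\delta$. The matrix $H$ is symmetric, with eigenvalues in $[0,1+\vartheta]$. Thus $M = \adj H$ is symmetric, with eigenvalues in $[0,(1+\vartheta)^{m-1}]$, and
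\[
v^\delta = Mv + O(\delta).
\]
In particular, the defect of $v^\delta$ is bounded away from $0$ for small $\delta$. Where $d \le 2\delta$, the rank of $H$ is $1 \le m-2$, and therefore $M = 0$.

Let $0 \le \chi \le 1$ be a smooth function with $\chi = 1$ where $d \le \delta$, $\chi = 0$ where $d \ge 2\delta$, and $\abs{D\chi} \le C/\delta$. We set
\[
y = (M+\iota I)Y, \qquad Y = v-\zeta+\iota(1-\chi)\frac{z}{\abs{z}}-3\chi e .
\]
Since $\abs{PY} \ge \iota(1-\chi)$ and $Y \cdot e \le 1-3\chi$, we have $\abs{Y} \ge \iota/2$. Hence $\abs{y} \ge \iota^2/2 > 10^{-5}$. Since $\chi M = 0$ and $\abs{Y} \le 5$, we have $\abs{y-Mv} \le 9\iota$. Hence $\abs{y-v^\delta} \le 1/20$ for small $\delta$. Finally, $\abs{Dy} \le 3L/\rho$ outside $T_\delta$, and $\abs{Dy} \le C/\delta$ in $T_\delta$.

For a small $\kappa > 0$ independent of $\delta$, the function
\[
\rho^\delta = \min\bigl\{\max\{\rho,\kappa\delta\},\ \kappa\delta + \dist(\cdot,T_\delta)\bigr\}
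\]
equals $\kappa\delta$ in $T_\delta$ and is at most $\rho$ elsewhere. It is therefore an $L$-scale for $v^\delta$ on $\T^m$, and \eqref{eqGuide} holds for $v^\delta$, $\rho^\delta$ and $y$. Moreover, $\rho^\delta \ge d/C$, and $\rho^\delta \to \rho$ pointwise as $\delta \to 0$. The function $d^{-sp}$ is integrable because $sp < m-1$. By dominated convergence,
\[
\lim_{\delta \to 0}\E_L(v^\delta,\rho^\delta) = \E_L(v,\rho) \le \epsilon .
\]
For small $\delta$, Proposition~\ref{propCorrection} gives $\bar u \in C^\infty_{\Div}(\T^m;\Sp^{m-1})$. By \eqref{eqCost} and \eqref{eqTube}, we have $\norm{\bar u-u}_{W^{s,p}} \le 2\epsilon + C\epsilon^{1/p}$, where $C$ now depends only on $m$, $s$ and $p$.
\end{proof}

\section{Correction of the defect}\label{secCorrection}

It remains to prove Proposition~\ref{propCorrection}. We first make the defect uniformly small (Lemma~\ref{lemLarge}), and then remove it by iteration (Proposition~\ref{propSmall}). Both steps use the same potentials and the same covering.

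By \eqref{eqH}, we can fix finitely many planes $\Pi_1,\dots,\Pi_n$ of dimension $2$ which span $\R^\nu$, with $\Pi_k \subset \ker\A(\xi_k)$ and $\xi_k \in \Xi$. Let $(\Pi,\xi)$ be one of these pairs. The symbol has constant rank near $\xi$. By Cramer's rule, there are polynomial maps $Q_1, Q_2 : \R^m \to \R^\nu$, homogeneous of the same positive degree, such that $\A Q_i \equiv 0$ as a product of symbols and $Q_1(\xi), Q_2(\xi)$ is an orthonormal basis of $\Pi$. The matrix polynomial
\[
S = Q_1Q_2^T-Q_2Q_1^T
\]
is skew-symmetric and homogeneous of some even degree $\ell$. The matrix $S(\xi)$ is the orthogonal projection $P_\Pi$ onto $\Pi$ followed by a quarter turn. For every $h > 0$ and every smooth map $\phi(x,\tau)$, the map
\begin{equation}\label{eqWave}
h^\ell S(D)\bigl[\phi(x,\xi \cdot x/h)\bigr] = \bigl[S(\xi\partial_\tau+hD_x)\phi\bigr](x,\xi \cdot x/h)
\end{equation}
is $\A$-free. Functions of $\tau$ will be $2\pi$-periodic, and $\langle\cdot\rangle$ denotes their mean.

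Given a scale $\rho$ on $U$, take a maximal family of disjoint balls $B_{\rho(x_i)/20}(x_i)$ and set $B^i = B_{\rho(x_i)/4}(x_i)$. The balls $\frac12B^i$ cover $U$. The balls $2B^i$ lie in $U$ and form a locally finite family in $U$. By a volume count, they split into $J$ families of disjoint balls, where $J$ depends only on $m$. We fix
\[
N_0 = 240J,
\]
and a function $\eta \in C^\infty_c(B_1)$ with $0 \le \eta \le 1$ and $\eta = 1$ on $B_{1/2}$. All our corrections are sums of uniformly bounded $\A$-free maps $w_i \in C^\infty_c(B^i)$. By dominated convergence, such sums are $\A$-free on $\T^m$.

The first lemma is a quantitative form of the $h$-principle for nonvanishing fields. For the divergence, this principle is due to Gromov~\cite{G}; see also \cite{SZ}.

\begin{lemma}\label{lemLarge}
Let $r_0, \Lambda > 0$ and $0 < r_1 < r_2 \le 1$. Let $\rho$ be a scale on $U$, and let $y \in C^1(U;\R^\nu)$ satisfy $r_0 \le \abs{y} \le 2$ and $\abs{Dy} \le \Lambda/\rho$. There exists an $\A$-free map $w \in C^\infty(U;\R^\nu)$ such that
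\begin{enumerate}[$(i)$]
\item $\abs{y+w} \ge r_1$, and $y+w$ is homotopic to $y$ among nonvanishing maps on $U$;
\item $\abs{y} < r_2$ and $\abs{y+w} < r_2$ on the support of $w$ in $U$;
\item $\abs{D^jw} \le C_j\rho^{-j}$ for every $j \ge 0$, where $C_j$ depends only on $j$, $\A$, $r_0$, $r_1$, $r_2$ and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\kappa > 0$ with $J\kappa < \min\{r_0/2,\ r_2-r_1\}$, and set $r = r_1+J\kappa$.

\begin{Claim}
For every continuous nonvanishing map $y$ on $\overline{B}_1$, there is an $\A$-free map $w \in C^\infty_c(B_1)$ which satisfies $(ii)$ and
\[
\abs{y+w} > \abs{y}-\kappa \text{ on } \overline{B}_1, \qquad \abs{y+w} > r \text{ on } \overline{B}_{1/2}.
\]
Moreover, $y$ is joined to $y+w$ by a nonvanishing homotopy which is stationary outside $\supp\eta$.
\end{Claim}

Let us grant the claim for the moment. For a fixed $w$, its conclusions are stable under small uniform perturbations of $y$. By the Arzel\`a--Ascoli theorem, finitely many maps $w$ therefore suffice for all $y$ with $r_0/2 \le \abs{y} \le 2$ and a given Lipschitz bound. After rescaling, we add one of these maps in each ball $B^i$ of the first family. The new map has a gradient bounded by $C/\rho$, and we proceed with the next family. At each of these $J$ steps the length decreases by at most $\kappa$. Since every point lies in some $\frac12B^i$, the lemma follows.

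To prove the claim, fix $r < r' < r'' < r_2$ and set $\mathcal{J}(\alpha) = \langle\cos(\alpha\sin\tau)\rangle$. Take $\alpha_0 \in (0,1)$ such that $r''/\mathcal{J}(\alpha_0) < r_2$. Let $\theta$ be smooth, with $0 \le \theta \le \alpha_0$, $\theta = \alpha_0$ on $[0,r']$ and $\theta = 0$ on $[r'',\infty)$.

Given a smooth nonvanishing map $y$ and one of the pairs $(\Pi,\xi)$, we set
\[
\alpha = \eta\,\theta(\abs{y}), \qquad
Y(x,\tau) = \Bigl(\frac{\mathrm{Rot}(\alpha\sin\tau)}{\mathcal{J}(\alpha)}-I\Bigr)P_\Pi y, \qquad
y^+ = y + Y(x,\xi \cdot x/h),
\]
where $\mathrm{Rot}$ denotes the rotation of $\Pi$ by the given angle. Then
\[
\abs{y^+}^2 = \abs{y}^2 + \bigl(\mathcal{J}(\alpha)^{-2}-1\bigr)\abs{P_\Pi y}^2 .
\]
Decreasing $\alpha$ to $0$ joins $y^+$ to $y$ through maps of length at least $\abs{y}$. As $Y$ takes values in $\Pi$ and $\langle Y\rangle = 0$, we can write $Y = S(\xi)\partial_\tau^\ell\phi$ with $\phi = 0$ where $\alpha = 0$. By \eqref{eqWave}, $y^+-y$ differs by $O(h)$ from an $\A$-free map supported in $\supp\alpha$.

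We repeat this operation, running cyclically through $\Pi_1,\dots,\Pi_n$. Let $y_0,\dots,y_n$ be the successive values during one cycle, at a point of $\overline{B}_{1/2}$ where the length stays below $r'$. There $\alpha = \alpha_0$ and $\abs{y_k-y_{k-1}} \le C\abs{P_{\Pi_k}y_{k-1}}$. Since the planes span $\R^\nu$,
\[
\abs{y_0}^2 \le C\sum_k\abs{P_{\Pi_k}y_0}^2 \le C'\sum_k\abs{P_{\Pi_k}y_{k-1}}^2 \le C''\bigl(\abs{y_n}^2-\abs{y_0}^2\bigr).
\]
After a number of cycles which is independent of the parameters $h$, the length is thus at least $r'$ on $\overline{B}_{1/2}$. The length never decreases. All modifications take place in the part of $\supp\eta$ where the initial length is at most $r''$, and there the final length is at most $r''/\mathcal{J}(\alpha_0)$. The claim follows by starting from a smooth map uniformly close to the given one, and choosing each $h$ small enough.
\end{proof}

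The next lemma increases the squared length by a prescribed small amount. Its point is that the error is of size $\beta^2$ times a high power of $\epsilon$, although the correction has size $\beta\epsilon^{1/2}$. This makes the iteration uniform as the defect tends to $0$.

\begin{lemma}\label{lemStep}
There exists $\beta_0 \in (0,1]$, depending only on $\A$, such that for every integer $N \ge 10$ and every $\Lambda \ge 1$ the following holds when $K \ge K_0(\A,N,\Lambda)$. Let $\epsilon = K^{-N/5}$, $0 < \beta \le \beta_0$, $\mu \ge 1$ and $e \in \Sp^{\nu-1}$. Assume that $v \in C^\infty(B_2;\R^\nu)$ and $E \in C^\infty(B_2)$ satisfy, for $0 \le j \le N$,
\[
\abs{D^j(v-e)} \le \beta\mu^j, \qquad \abs{D^jE} \le \beta^2\mu^j, \qquad \epsilon\beta^2/\Lambda \le E \le \epsilon\beta^2 .
\]
Then there is an $\A$-free map $w \in C^\infty_c(B_1;\R^\nu)$ such that
\begin{enumerate}[$(i)$]
\item $\abs{D^jw} \le C_j\beta\epsilon^{1/2}(K^2\mu)^j$ for every $j \ge 0$;
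\item $\bigabs{D^j(\abs{v+w}^2-\abs{v}^2)} \le C_j\beta^2(K^2\mu)^j$ for $j \le N$;
\item $\bigabs{\abs{v+w}^2-\abs{v}^2-\eta^NE} \le C_0\beta^2\epsilon^{5/2}$.
\end{enumerate}
The constants $C_j$ depend only on $j$, $\A$, $N$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $h = 1/K$, so that $h^N = \epsilon^5$ and $\epsilon^{1/2} \le h$. We dilate the domain by the factor $K\mu$ and keep the same notation. The assumptions then hold with $h$ in place of $\mu$, and $\abs{D^j\eta} \le C_jh^j$. We call a function \emph{controlled} if it and each of its derivatives are bounded by constants of the type allowed in the statement.

Let $\tilde v$ and $\tilde E$ be the convolutions of $v$ and $E$ with a fixed kernel in $C^\infty_c(B_1)$, of integral $1$ and with vanishing moments of orders $1,\dots,N-1$. On $B_{K\mu}$ we have
\begin{equation}\label{eqSmoothing}
\abs{v-\tilde v} \le C\beta h^N, \qquad \abs{E-\tilde E} \le C\beta^2h^N,
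\end{equation}
and the functions $(\tilde v-e)/\beta$ and $\tilde E/(\epsilon\beta^2)$ are controlled. For $K_0$ large, $\abs{\tilde v-e} \le 2\beta$ and $\tilde E \ge \epsilon\beta^2/(2\Lambda)$. We define the amplitude
\[
\sigma = \beta^{-1}\bigl(\tilde E\,(\eta^N+h^N)\bigr)^{1/2}.
\]
Since $\abs{D^j(\eta^N)} \le C_j\sum_{i=0}^Nh^i\eta^{N-i} \le C_j'(\eta^N+h^N)$, we have
\[
0 < \sigma \le C\epsilon^{1/2} \quad\text{and}\quad \abs{D^j\sigma} \le C_j\sigma .
\]
In particular, $\hat\sigma = \sigma/h$ is controlled.

Choose $(\Pi,\xi)$ such that $\abs{P_\Pi e} \ge c$, where $c \in (0,1]$ depends only on $\A$, and set $b = S(\xi)^Te$. With $\beta_0 = c^2/4$ we have
\begin{equation}\label{eqNondegenerate}
\abs{S(\xi)\tilde v} \ge c/2 \quad\text{and}\quad \tilde v \cdot S(\xi)b \ge c^2/2 .
\end{equation}
Consider the operator
\[
\mathcal{S}\phi = \sigma^{-1}S(\xi\partial_\tau+hD_x)(\sigma\phi).
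\]
It is a polynomial in $h$ with constant term $S(\xi)\partial_\tau^\ell$. Its coefficients are differential operators whose own coefficients are controlled skew-symmetric matrices, independent of $\tau$. Let $f(x,\tau)$ be a scalar function. In $\mathcal{S}(f\tilde v)$, the terms where no derivative falls on $\tilde v$ are orthogonal to $\tilde v$, by skew-symmetry. Every other term carries a factor $\beta h$. Hence
\[
\tilde v \cdot \mathcal{S}(f\tilde v) = \beta h\,\mathcal{T}f,
\]
where $\mathcal{T}$ is a differential operator, polynomial in $h$, with controlled coefficients independent of $\tau$.

Given scalar functions $f$ and $g$ with $\langle f\rangle = \langle g\rangle = 0$, we set
\[
W = \mathcal{S}(f\tilde v+\beta gb), \qquad F = 2h\mathcal{T}f + 2\tilde v \cdot \mathcal{S}(gb), \qquad w(x) = \beta\sigma(x)W(x,\xi \cdot x/h).
\]
Then $\langle F\rangle = 0$, the map $w$ is $\A$-free by \eqref{eqWave}, and at $\tau = \xi \cdot x/h$,
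\begin{equation}\label{eqIncrement}
\abs{\tilde v+w}^2-\abs{\tilde v}^2 = \beta^2\sigma\bigl(F+\sigma\abs{W}^2\bigr).
\end{equation}
We look for
\[
f = \sum_{k=0}^{N-1}h^k\alpha_k(x)\cos\tau \quad\text{and}\quad g = \sum_{k=1}^{N-1}h^kg_k(x,\tau)
\]
such that
\begin{equation}\label{eqSystem}
F + h\hat\sigma\bigl(\abs{W}^2-\langle\abs{W}^2\rangle\bigr) = O(h^N), \qquad \langle\abs{W}^2\rangle = 1+O(h^N).
\end{equation}
We expand the left-hand sides in powers of $h$, treating $\beta$, $\tilde v$, $\sigma$ and $\hat\sigma$ as coefficients. The constant terms are $0$ and $\alpha_0^2\abs{S(\xi)\tilde v}^2/2$, so we take $\alpha_0 = \sqrt2/\abs{S(\xi)\tilde v}$.

Let $1 \le k < N$. The coefficient of $h^k$ in the first expression is
\[
2\bigl(\tilde v \cdot S(\xi)b\bigr)\partial_\tau^\ell g_k
\]
plus a function of zero mean which only involves $\alpha_i$ and $g_i$ for $i < k$. It vanishes for a unique $g_k$ of zero mean. The coefficient of $h^k$ in the second expression is
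\[
\alpha_0\alpha_k\abs{S(\xi)\tilde v}^2
\]
plus a function of $x$ which only involves $\alpha_i$ for $i < k$ and $g_i$ for $i \le k$. It vanishes for a unique $\alpha_k$. By \eqref{eqNondegenerate} all these functions are controlled, and \eqref{eqSystem} holds.

Finally, we multiply $f$ and $g$ by the dilate of a fixed function in $C^\infty_c(B_1)$ which equals $1$ near $\supp\eta$. Then $w$ has the required support, $F$ and $W$ are still controlled, and \eqref{eqIncrement} still holds. On $\supp\eta$, by \eqref{eqSystem} and \eqref{eqSmoothing}, the right-hand side of \eqref{eqIncrement} equals
\[
\beta^2\sigma^2 + O(\beta^2h^N) = \eta^NE + O(\beta^2h^N).
\]
Outside $\supp\eta$ we have $\sigma \le Ch^{N/2}$, and that right-hand side is $O(\beta^2h^{N/2})$. Each derivative of $w$ or of \eqref{eqIncrement} costs at most a factor $C/h$. Undoing the dilation, we get $(i)$, as well as $(ii)$ and $(iii)$ with $\tilde v$ in place of $v$. Replacing $\tilde v$ by $v$ adds the term $2(v-\tilde v) \cdot w$. This term is $O(\beta^2h^N)$ by \eqref{eqSmoothing}, and it satisfies the bound in $(ii)$ by the Leibniz rule.
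\end{proof}

\begin{proposition}\label{propSmall}
There exist $C \ge 1$ and $L_0 \ge C^2$, depending only on $\A$, with the following property. Let $L \ge L_0$, and let $v$ be a tame $\A$-free map on $U$ with $L$-scale $\rho$, whose defect satisfies $\inf a > 0$ and $La \le \beta_0/7$. Then there is a tame $\A$-free map $\bar u : U \to \Sp^{\nu-1}$ such that
\[
\abs{\bar u-v} + \rho\abs{D(\bar u-v)} \le CL^{1/2}a .
\]
\end{proposition}

\begin{proof}
We set $\omega = La$, $\epsilon_0 = L^{-2}$, $\epsilon_{k+1} = \epsilon_k^2$ and $\gamma_N = 20J/N$. For $\mu \ge 1$, we say that a map $v_k$ has property $\mathcal{P}_k(N,\mu)$ if
\[
\bigabs{1-\abs{v_k}^2-\epsilon_k\omega^2} \le \tfrac12\epsilon_k\omega^2
\]
and, for $1 \le j \le N$,
\[
\abs{D^jv_k} \le \omega(\mu/\rho)^j, \qquad
\max\bigl\{\bigabs{D^j(\abs{v_k}^2)},\ \abs{D^j(\omega^2)}\bigr\} \le \omega^2(\mu/\rho)^j .
\]
By \eqref{eqScale}, the map $v_0 = v$ has property $\mathcal{P}_0(N_0,1)$.

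\begin{Claim}
For every $N \ge N_0$ there exists $\epsilon(N) > 0$ such that the following holds. If $\epsilon_k \le \epsilon(N)$, $\abs{v_k-v} \le \omega$ and $v_k$ is a smooth $\A$-free map with property $\mathcal{P}_k(N,\mu_k)$, then there is an $\A$-free map $v_{k+1}$ with property $\mathcal{P}_{k+1}(N,\mu_{k+1})$, where $\mu_{k+1} = \epsilon_k^{-\gamma_N}\mu_k$, such that for every $j \ge 0$,
\begin{equation}\label{eqStage}
\abs{D^j(v_{k+1}-v_k)} \le C_{N,j}\,\omega\,\epsilon_k^{1/2}(\mu_{k+1}/\rho)^j .
\end{equation}
The constants depend only on $\A$ and on the indices shown.
\end{Claim}

We postpone the proof of the claim. We iterate it, starting with $N = N_0$ and $\mu_0 = 1$, and we increase $N$ from time to time while keeping
\begin{equation}\label{eqFrequency}
\mu_k \le \epsilon_k^{-2\gamma_N}.
\end{equation}
An application of the claim preserves \eqref{eqFrequency}, since it gives $\mu_{k+1} \le \epsilon_k^{-3\gamma_N}$. As $3\gamma_N = N_0/(4N)$, estimate \eqref{eqStage} yields
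\begin{equation}\label{eqSummable}
\rho^j\abs{D^j(v_{k+1}-v_k)} \le C_N\,\omega\,\epsilon_k^{1/4} \quad\text{for } j \le N/N_0 .
\end{equation}

Let us explain how to pass from $N$ to $N+1$. As long as $N$ is fixed, $\mu_k\epsilon_k^{\gamma_N}$ is constant. Summing \eqref{eqStage} and using that $v$ is tame, we get $\abs{D^{N+1}v_k} \le C'(\mu_k/\rho)^{N+1}$ with $C'$ independent of $k$. Since $\omega^2$ is tame and $\inf\omega > 0$, the map $v_k$ has property $\mathcal{P}_k(N+1,C''\mu_k)$ with $C''$ independent of $k$. As $2\gamma_{N+1} > \gamma_N$, for $k$ large we have
\[
C''\mu_k \le \epsilon_k^{-2\gamma_{N+1}}, \qquad \epsilon_k \le \epsilon(N+1), \qquad C_{N+1}\sum_{i \ge k}\epsilon_i^{1/4} \le 2^{-N}\epsilon_0^{1/4}.
\]
At such an index we replace $N$ by $N+1$ and $\mu_k$ by $C''\mu_k$.

By \eqref{eqSummable} and the last inequality, the series $\sum_k\rho^j\abs{D^j(v_{k+1}-v_k)}$ converges uniformly for every $j$. The sums for $j = 0$ and $j = 1$ add up to at most $C\omega\epsilon_0^{1/4} = CL^{1/2}a$, where $C$ depends only on $\A$. We take $L_0 \ge C^2$ such that $L_0^{-2} \le \epsilon(N_0)$. The iteration can then be started, and the condition $\abs{v_k-v} \le \omega$ holds at every step. The limit $\bar u$ of $(v_k)$ is tame and $\A$-free, and $\abs{\bar u} = 1$.
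\end{proof}

\begin{proof}[Proof of the claim]
Let $K = \epsilon_k^{-5/N}$, so that $\mu_{k+1} = K^{4J}\mu_k$. The number $K$ is large when $\epsilon(N)$ is small. Let $\eta_i$ be the function $\eta$ transported to $B^i$, and let
\[
E = \frac{1-\abs{v_k}^2-\epsilon_{k+1}\omega^2}{\sum_i\eta_i^N}.
\]
The denominator lies between $1$ and $J$. Hence $\epsilon_k\omega^2/(4J) \le E \le 2\epsilon_k\omega^2$, and $\abs{D^jE} \le C_N\omega^2(\mu_k/\rho)^j$ for $j \le N$.

By \eqref{eqScale}, on $2B^i$ both $\rho$ and $\omega$ are within a factor $2$ of their values at $x_i$, and $\abs{v-v(x_i)} \le 2\omega(x_i)$. Set $e_i = v(x_i)/\abs{v(x_i)}$ and $\beta_i = 7\omega(x_i) \le \beta_0$. Then $\abs{v(x_i)-e_i} \le \omega(x_i)$, so every map $v'$ with $\abs{v'-v} \le 2\omega$ satisfies $\abs{v'-e_i} \le \beta_i$ on $2B^i$.

We number the families of balls by $q = 0,\dots,J-1$ and treat them in turn, starting from $v' = v_k$. Assume that before step $q$ the current map $v'$ satisfies, for $1 \le j \le N$,
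\begin{equation}\label{eqColours}
\begin{gathered}
\abs{v'-v_k} \le C_N\omega\epsilon_k^{1/2}, \qquad \abs{D^jv'} \le C_N\omega(K^{3q}\mu_k/\rho)^j,\\
\bigabs{D^j(\abs{v'}^2)} \le C_N\omega^2(K^{3q}\mu_k/\rho)^j .
\end{gathered}
\end{equation}
We rescale each ball $2B^i$ of this family to $B_2$. For $K$ large, Lemma~\ref{lemStep} applies to $v'$ and $E$ with $e = e_i$, $\beta = \beta_i$, $\mu = K^{3q+1}\mu_k$ and $\Lambda = 784J$. We add the resulting maps to $v'$. By $(i)$ and $(ii)$ of that lemma, \eqref{eqColours} then holds for $q+1$, with a larger constant.

Let $v_{k+1}$ be the map obtained after $J$ steps. Estimate \eqref{eqStage} follows from Lemma~\ref{lemStep}~$(i)$. The derivative bounds in $\mathcal{P}_{k+1}(N,\mu_{k+1})$ follow from \eqref{eqColours} with $q = J$, because $K^J$ absorbs the constant. Summing Lemma~\ref{lemStep}~$(iii)$ over the balls, we get
\[
\bigabs{1-\abs{v_{k+1}}^2-\epsilon_{k+1}\omega^2} \le C_N\omega^2\epsilon_k^{5/2} \le \tfrac12\epsilon_{k+1}\omega^2,
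\]
provided that $\epsilon(N)$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCorrection}]
Let $L_0$ be given by Proposition~\ref{propSmall}. We apply Lemma~\ref{lemLarge} to $y$ with $r_1 = 1/5$ and $r_2 = 1/4$, and denote the resulting map by $w_1$. By \eqref{eqGuide}, the $\A$-free map $v_1 = v+w_1$ satisfies $\abs{v_1} \ge 3/20$ and is homotopic to $y$ among nonvanishing maps. On $\supp w_1$, both $\abs{v}$ and $\abs{v_1}$ are at most $3/10$. We also have $\abs{Dv_1} \le C_L/\rho$.

Let $\kappa = \beta_0/(14L)$. We apply Lemma~\ref{lemLarge} to $v_1$ with $r_1^2 = 1-4\kappa^2$ and $r_2^2 = 1-\kappa^2$, and obtain a tame $\A$-free map $v_2 = v_1+w_2$. Its defect satisfies $a_2 \le 2\kappa$. Outside the set $G = \supp w_1 \cup \supp w_2$ we have $v_2 = v$. On $G$ we have
\[
a \ge \kappa, \qquad a_2 \ge \kappa, \qquad \abs{D^jv_2} \le C_L\rho^{-j} \text{ for } j \le N_0 .
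\]
In particular, $a_2 \le 2a$ in $U$ and $\inf a_2 > 0$.

Since $\abs{Da} \le a/(2\rho)$, the function $\rho_2 = \rho/(2+\Lambda a)$ is a scale for every $\Lambda > 0$. On $G$ it is at most $\rho/(\Lambda\kappa)$. Thus, for $\Lambda$ large depending on $L$, it is an $L$-scale for $v_2$. Proposition~\ref{propSmall} gives a tame $\A$-free map $\bar u : U \to \Sp^{\nu-1}$ with
\[
\abs{\bar u-v_2} + \rho\abs{D(\bar u-v_2)} \le 2CL^{1/2}a\,(2+\Lambda a).
\]
On the other hand,
\[
\abs{v_2-v} + \rho\abs{D(v_2-v)} \le C_L\mathbf{1}_G \le C_L\kappa^{-2}a^2 .
\]
Adding these inequalities gives the required estimate. Finally, $\abs{\bar u-v_2} \le CL^{1/2}a_2 \le La_2 < 1$. Hence $\bar u$ is homotopic to $v_2$, and therefore to $y$, among nonvanishing maps.
\end{proof}

\end{document}
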